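\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsfonts}

\numberwithin{equation}{section}

\newcommand{\bH}{{\mathbb H}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bW}{{\mathbb W}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\Fuk}{\operatorname{Fuk}}
\newcommand{\Perf}{\operatorname{Perf}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\cofib}{\operatorname{cofib}}
\newcommand{\Nil}{\mathrm{Nil}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\arc}{\mathrm{arc}}
\newcommand{\cl}{\mathrm{cl}}
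\DeclareMathOperator*{\colim}{colim}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[$K$-theory of Fukaya Categories of Surfaces]{On the Higher $K$-theory of Fukaya Categories of Closed Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the algebraic $K$-theory spectrum of the Fukaya category of a closed surface of genus at least two, over the Novikov ring with coefficients in the integers or in any field. Up to a shift, it is the homology of the unit tangent bundle with coefficients in the $K$-theory of the ground ring, plus a nil summand which starts in degree two. The proof describes the category by matrix factorizations on the circle at infinity.
\end{abstract}

\maketitle

\section{Introduction}

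The Fukaya category of a closed symplectic surface $\Sigma$ of genus $g\geq 2$ can be defined by counting immersed polygons. Abouzaid \cite{Ab} used this description to prove that the Grothendieck group of its derived category is $H_1(S\Sigma,\bZ)\oplus\bR$, where $S\Sigma$ is the unit tangent bundle, and explicitly left the higher $K$-groups aside. Variants of his theorem, and its relation to Lagrangian cobordism, were studied in \cite{AzB,Pe,RF}. Much else is now known about this category, including homological mirror symmetry \cite{Se2,Ef1,PS} and the classification of spherical objects with non-zero Chern character \cite{AS}. We know of no computation of its $K$-theory outside degree zero.

The closest result concerns open surfaces. Dyckerhoff \cite{Dy} expressed every $\mathbb A^1$-homotopy invariant localizing invariant of the topological Fukaya category of a framed marked surface as a relative homology of that surface. His argument uses a cosheaf of categories on a spine. A closed surface has no spine, and $K$-theory is not $\mathbb A^1$-homotopy invariant, so we shall proceed differently.

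Let $k$ be either $\bZ$ or a field, and let $\Lambda$ be the Novikov ring of series $\sum a_it^{r_i}$ with $a_i\in k$ and real exponents $r_i\to\infty$. The case $k=\bZ$ is the setting of \cite{Ab}. Since $\Fuk(\Sigma)$ is $\bZ/2$-graded, it is linear over the dg ring
\[ R=\Lambda[u,u^{-1}], \]
where $u$ has homological degree $2$. We write $K$ for the non-connective $K$-theory spectrum of perfect modules, $KH$ for homotopy $K$-theory, and $[1]$ for suspension. The periodicity isomorphism defines a class $\{u\}\in K_1(R)$, and the fibre $\Nil$ of $K(R)\to KH(R)$ is the relative $K$-theory $K(\Lambda[u],(u))$ (see Appendix \ref{ground}). Our main result extends Abouzaid's computation to all degrees.

\begin{thm}\label{main}
Let $\Sigma$ have genus $g\geq2$, and put $\chi=2-2g$. There are equivalences of spectra
\begin{align}
K(\Fuk(\Sigma))&\simeq K(R)^{\oplus 2g}\oplus\cofib\big(\chi\{u\}\colon K(R)\to K(R)[-1]\big)\label{first}\\
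&\simeq \big(K(\Lambda)\wedge S\Sigma_+\big)[-1]\oplus N,\label{second}
\end{align}
where $N=\Nil^{\oplus 2g}\oplus\cofib(\chi\{u\}\colon\Nil\to\Nil[-1])$. For every $n\in\bZ$, the group $K_n(\Fuk(\Sigma))$ is therefore isomorphic to
\[ K_{n+1}(\Lambda)\oplus K_n(\Lambda)^{2g}\oplus K_n(\Lambda;\bZ/\chi)\oplus K_{n-1}(\Lambda)^{2g}\oplus K_{n-2}(\Lambda)\oplus N_n .\]
The groups $N_n=\pi_nN$ have the following description.
\begin{enumerate}
\item For every $k$, we have $N_n=0$ if $n\leq1$, and $N_2\cong\Lambda$.
\item If $k$ is a field of characteristic zero, then
\[ N_n\cong\bigoplus_{j\geq1}\Big(\Omega^{n-2j}/d\Omega^{n-2j-1}\ \oplus\ (\Omega^{n-2j-1})^{2g}\ \oplus\ \Omega^{n-2j-2}_{\cl}\Big),\]
where $\Omega^i=\Omega^i_{\Lambda/\bQ}$, which is zero for $i<0$, and $\Omega^i_{\cl}$ denotes the closed forms.
\item If $k$ is a perfect field of positive characteristic, and $\bW_r$ denotes the big Witt vectors of length $r$, then for $r\geq1$ we have $N_{2r+1}\cong\bW_r(\Lambda)^{2g}$ and an exact sequence
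\[ 0\to\bW_r(\Lambda)\to N_{2r}\to\bW_{r-1}(\Lambda)\to0. \]
\end{enumerate}
\end{thm}

\begin{rem}
The groups vanish below degree $-1$, and the first three are
\begin{gather*}
K_{-1}\cong\bZ,\qquad K_0\cong H_1(S\Sigma,\bZ)\oplus\Lambda^\times,\\
K_1\cong K_2(\Lambda)\oplus(\Lambda^\times)^{2g}\oplus\Lambda^\times/(\Lambda^\times)^{\chi}\oplus\bZ^{2g}.
\end{gather*}
The derived category of \cite{Ab} is not idempotent completed. By cofinality, its Grothendieck group is a subgroup of the one above, and its $K$-groups in positive degrees are exactly those of Theorem \ref{main}.
\end{rem}

\begin{rem}
The splittings in the theorem are not canonical. We do not determine the extension in (3). When $k$ is $\bZ$ or an imperfect field, we describe $N_n$ for $n\geq3$ only through the spectrum $\Nil$, which does not involve the surface.
\end{rem}

Combining the proof with a rigidity theorem from Efimov's preprint \cite{Ef3}, which is not needed for Theorem \ref{main}, we obtain the whole noncommutative motive.

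\begin{thm}\label{motive}
There is a unit $c\in\Lambda^\times$ with the following property. If $\Psi$ is a localizing invariant of $R$-linear categories, with values in a presentable stable $\infty$-category, which commutes with filtered colimits, then
\[ \Psi(\Fuk(\Sigma))\simeq\Psi(R)^{\oplus2g}\oplus\cofib\big(\chi\{cu\}\colon\Psi(R)\to\Psi(R)[-1]\big). \]
\end{thm}

The paper is organized as follows. In Section \ref{chords} we define a category $\cC$ whose objects are chords of the hyperbolic plane, taken modulo $\pi_1(\Sigma)$, and a functor $\partial$ which records their endpoints. In Section \ref{bands} we show that the kernel of $\partial$ is generated by complexes attached to simple closed geodesics, and in Section \ref{curves} we identify this kernel with the Fukaya category. In Section \ref{assembly} we compute the $K$-theory of $\cC$ from the Farrell--Jones theorem. Section \ref{computing} explains how the Euler class enters and completes the proofs. Two appendices collect what we need about directed categories and about the ring $R$.

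Several of the tools are borrowed. Matrix factorizations attached to a cyclically ordered set were introduced by Igusa and Todorov \cite{IT} and by Dyckerhoff and Kapranov \cite{DK}, and the effect of their cyclic symmetry on $K$-theory was studied by Lurie \cite{Lu}. The functor $\partial$ is analogous to one which Efimov \cite{Ef2} uses for sheaves on the line. The passage from curves to matrix factorizations is an instance of the construction of Cho, Hong and Lau \cite{CHL}.

\section{Matrix factorizations on the circle at infinity}\label{chords}

Long division shows that $\Lambda$ is a field or a Euclidean domain. In particular it is regular, with $K_0(\Lambda)=\bZ$ and $K_1(\Lambda)=\Lambda^\times$. Unless stated otherwise, categories are $\bZ/2$-graded and $\Lambda$-linear. We write $\hom$ for morphism complexes and $\Hom^*$ for their cohomology, and we take cones in the category $\Perf$ of perfect modules. A sequence of categories is \emph{exact} if the first functor is fully faithful and the second is the quotient by its image, up to idempotent completion. $K$-theory takes exact sequences to fibre sequences and commutes with filtered colimits \cite{BGT}. On $R$-linear categories it takes values in $K(R)$-modules.

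By Moser's theorem, we may choose a hyperbolic metric whose area form is proportional to the symplectic form. The group $G=\pi_1(\Sigma)$ acts on the hyperbolic plane $\bH$ and on its ideal boundary $S^1=\bR/\bZ$, which we orient clockwise. Let $Z\subset S^1$ be the set of points with trivial stabilizer; its complement is countable. The preimage in $\bR$ of a subset $Y\subset S^1$ is denoted $\tilde Y$.

Consider the $\Lambda$-linear category with an object $P_x$ for each $x\in S^1$, in which the morphisms are freely spanned by the paths $[x,y]$, for real numbers $x\leq y$ taken modulo simultaneous translation by $\bZ$. Composition is concatenation. The loops $[x,x+1]$ define a central element $W$. Fix a unit $\lambda\in\Lambda^\times$, to be specified in Section \ref{curves}. For $x\leq y\leq x+1$, let $E(x,y)$ be the matrix factorization of $\lambda W$ with even part $P_x$, odd part $P_y$, and differentials $[x,y]$ and $\lambda[y,x+1]$. It is contractible if $y=x$ or $y=x+1$, and
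\[ E(x+1,y+1)=E(x,y),\qquad E(y,x+1)\cong E(x,y)[1]. \]

\begin{defin}
A {\bf chord} is a factorization $E(x,y)$ with $x<y<x+1$. The chords with endpoints in $Y\subset S^1$ form a dg category $\cA(Y)$. If $x\leq x'$ and $y\leq y'$, the {\bf standard morphism} $E(x,y)\to E(x',y')$ is the closed even morphism with components $[x,x']$ and $[y,y']$.
\end{defin}

Composites of standard morphisms are standard.

\begin{lem}\label{hom}
If $x\leq x'<y\leq y'<x+1$, then $\Hom^*(E(x,y),E(x',y'))$ is freely generated by the standard morphism, and the class of a cocycle is given by its coefficient of $[x,x']$. If a pair of chords cannot be put in this form by shifting the second one, then $\Hom^*$ vanishes.
\end{lem}
\begin{proof}
Put $x_{2i}=x+i$ and $x_{2i+1}=y+i$, and define $x'_i$ likewise. The morphism complex has a basis consisting of the paths $[x_i,x'_{i+n}]$ with $i\in\{0,1\}$ and $x_i\leq x'_{i+n}$. Give such a path cohomological degree $n$. If we drop the inequality, we get a complex of rank two in each degree whose differentials are matrices with unit entries. As they compose to zero, they have rank one, and this larger complex is acyclic.

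Our subcomplex vanishes for $n\ll0$, and has rank two in every degree above the lowest one in which it is non-zero. If it has rank one in that degree, it is acyclic. Otherwise its cohomology is freely generated by a cocycle of lowest degree with two unit coefficients. The second case occurs, with lowest degree $n$, exactly when $x_i\leq x'_{i+n}<x_{i+1}$ for all $i$.
\end{proof}

For $x\leq x'\leq y\leq y'\leq x+1$, the standard morphisms, with one sign changed, form a sequence
\begin{equation}\label{square}
E(x,y)\to E(x',y)\oplus E(x,y')\to E(x',y')
\end{equation}
which is split exact in each parity, and hence is an exact triangle. The case $x'=y$ gives exact triangles
\begin{equation}\label{triangle}
E(x,y)\to E(x,z)\to E(y,z),\qquad x<y<z<x+1.
\end{equation}
It follows that any set of chords which forms a connected graph with vertex set $Y$ generates $\cA(Y)$.

Let $\cP(Y)=\bigoplus_{x\in Y}\Perf(R)$, and let $e_x$ be the generator of the summand indexed by $x$. Setting all non-constant paths to zero defines a functor
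\[ \partial\colon\cA(Y)\to\cP(Y),\qquad \partial E(x,y)=e_x\oplus e_y[1]. \]
These constructions are strictly natural under inclusions of subsets and orientation preserving homeomorphisms of the circle.

If a group $\Gamma$ acts strictly on a dg category $\cB$, the orbit category $\cB_\Gamma$ has the same objects, and morphism complexes $\bigoplus_{\gamma\in\Gamma}\hom(X,\gamma X')$. Up to Morita equivalence, it is the homotopy colimit of the action. We put
\[ \cC=\Perf(\cA(Z)_G),\qquad\cP=\Perf(\cP(Z)_G)\simeq\bigoplus_{Z/G}\Perf(R). \]
The next statement will be proved at the end of Section \ref{curves}.

\begin{prop}\label{exact}
For a suitable $\lambda$, there is an exact sequence of $R$-linear categories
\[ \Perf\Fuk(\Sigma)\longrightarrow\cC\overset{\partial}{\longrightarrow}\cP. \]
\end{prop}

We first record two consequences of the density of $Z$.

\begin{lem}\label{ends}
The functor $\partial\colon\Ind\cC\to\Ind\cP$ has a fully faithful right adjoint. Moreover, for $M\in\Ind\cC$ and $x\in\tilde Z$,
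\begin{equation}\label{stalk}
\colim_{y\downarrow x}\Hom^*(E(x,y),M)\cong\Hom^*(e_x,\partial M).
\end{equation}
\end{lem}
\begin{proof}
Let $I_x=\colim_{y\uparrow x+1}E(x,y)$, so that $\partial I_x=e_x$. Fix a chord $X$, and let $y$ be close to $x+1$. By Lemma \ref{hom}, the group $\Hom^*(X,E(x,y))$ in $\cA(Z)$ is non-zero exactly when $x$ is an endpoint of $X$, and its generator is then invertible on the summand $e_x$. Summing over the translates of $X$, we find that $\hom(X,I_x)\to\hom(\partial X,e_x)$ is a quasi-isomorphism in the orbit categories. Thus the right adjoint takes $e_x$ to $I_x$, and the counit is invertible on $e_x$. Since $\partial$ preserves compact objects, its right adjoint preserves colimits. The counit is therefore always invertible.

The map in \eqref{stalk} applies $\partial$ and restricts to $e_x$. Both sides are homological functors which preserve sums, so we may assume that $M$ is a chord. Both sides are then sums over the translates of $M$. By Lemma \ref{hom}, exactly those translates which have $x$ as an endpoint contribute, and for these the map takes generators to generators.
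\end{proof}

\section{Bands generate the kernel}\label{bands}

We let each non-trivial $\gamma\in G$ act on $\bR$ by the lift which has fixed points. Its {\bf axis} is a pair $(\xi,\eta)$ of fixed points with $\xi<\eta<\xi+1$, where $\xi$ is attracting and $\eta$ is repelling. We use the same word for the corresponding geodesic. Choose points $z\in(\eta-1,\xi)$ and $w\in(\xi,\eta)$ of $\tilde Z$, and put
\[ z_n=\gamma^nz,\qquad w_n=\gamma^nw,\qquad A_n=E(z_n,w_{n+1}),\qquad B_n=E(z_n,w_n). \]
As $n\to+\infty$, we have $z_n\uparrow\xi$ and $w_{-n}\uparrow\eta$. By Lemma \ref{hom}, the module $\bigoplus_n\Hom^*(A_0,B_n)$ is freely generated by the standard morphisms $A_0\to B_0$ and $A_0\to B_1$.

\begin{defin}
A {\bf band} for $\gamma$ is, up to shift, the cone $V$ over $\cA(Z)_{\langle\gamma\rangle}$ of a linear combination of these two morphisms in which both coefficients are units. We use the same name for its image in $\cC$.
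\end{defin}

The first morphism is invertible at the endpoint $z$ and zero at the other, and the reverse holds for the second. Hence $\partial V=0$. Translating a band for $\gamma$ gives an isomorphic object of $\cC$ which is a band for a conjugate of $\gamma$. We call $\gamma$ {\bf simple} if its conjugacy class is represented by an essential simple closed curve. The goal of this section is the following result.

\begin{prop}\label{generation}
Let $\cV$ be a set of bands which contains a band for every simple conjugacy class, with at most finitely many exceptions. Then $\cV$ split-generates $\ker\partial\subset\cC$, and the sequence $\ker\partial\to\cC\to\cP$ is exact.
\end{prop}

The pullback of $V$ to a module over $\cA(Z)$ is $\tilde V=\Cone(\bigoplus A_n\to\bigoplus B_n)$. It is the union of the finite complexes
\[ V_m=\Cone\Big(\bigoplus_{-m\leq n<m}A_n\to\bigoplus_{-m\leq n\leq m}B_n\Big). \]

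\begin{lem}\label{zigzag}
We have $V_m\simeq E(z_m,w_{-m})$, and the inclusions $B_0\to V_m\to V_{m+1}$ are unit multiples of standard morphisms. If $X\in\cA(S^1)$ has no endpoint fixed by $\gamma$, then for $m\gg0$ the standard morphism $V_m\to E(\xi,\eta)$ induces isomorphisms on $\Hom^*(X,-)$ and on $\Hom^*(-,X)$.
\end{lem}
\begin{proof}
By \eqref{square}, for $l\leq n$ the homotopy pushout of $E(z_n,w_l)\leftarrow A_n\to B_{n+1}$ is $E(z_{n+1},w_l)$. Starting with $B_{-m}$ and attaching one pair $A_n,B_{n+1}$ at a time, we get the required equivalence, with every $B_n$ included by a unit multiple of the standard morphism. The map $V_m\to V_{m+1}$ is a multiple of the standard morphism by Lemma \ref{hom}, and restricting to $B_0$ shows that the multiple is a unit. The last claim follows from Lemma \ref{hom} as soon as $[z_m,\xi]$ and $[w_{-m},\eta]$ contain no endpoint of $X$.
\end{proof}

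\begin{lem}\label{factor}
Let $x,x',y,y'\in\tilde Z$ satisfy
\begin{equation}\label{box}
x<\xi<x'<y<\eta<y'<x+1 .
\end{equation}
If $\gamma^{-1}x'>y$ and $\gamma y'>x+1$, then the standard morphism from $X=E(x,y)$ to $X'=E(x',y')$ factors in $\cC$ through a shift of any given band for $\gamma$.
\end{lem}
\begin{proof}
We work over $\cA(Z)_{\langle\gamma\rangle}$. Morphisms $X\to V$ are the same as morphisms $X\to\tilde V$ over $\cA(Z)$. A morphism $V\to X'$ pulls back to $\tilde V\to\bigoplus_n\gamma^nX'$, and taking the component $n=0$ gives a map $\hom(V,X')\to\hom(\tilde V,X')$. On the two terms of the cone, this is the map from the sum to the product of the complexes $\hom(A_n,X')$, respectively $\hom(B_n,X')$. All but finitely many of these are acyclic, so the map is a quasi-isomorphism.

The standard morphism factors through $E(\xi,\eta)$, and hence through $\tilde V$ by Lemma \ref{zigzag}. We obtain a composite $X\to V\to X'$ whose component in $\Hom^*(X,\gamma^nX')$ is standard for $n=0$. For $n>0$, our assumptions place both endpoints of $\gamma^nX'$ in $(x,y)$ modulo $\bZ$. For $n<0$, they place both in $(y,x+1)$. The other components therefore vanish by Lemma \ref{hom}.
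\end{proof}

\begin{defin}
A pair $\xi<\eta<\xi+1$ is {\bf accessible} if there are simple elements $\gamma_n$ whose axes $(\xi_n,\eta_n)$ converge to $(\xi,\eta)$ with $\xi_n>\xi$ and $\eta_n>\eta$.
\end{defin}

This is a $G$-invariant property of the unordered pair of points of $S^1$. The lifts of the closed geodesics of bounded length form a locally finite family, so the translation lengths of the $\gamma_n$ tend to infinity.

\begin{lem}\label{twist}
The axis of every simple element is accessible. The equivalence relation on $S^1$ generated by accessible pairs has a dense equivalence class.
\end{lem}
\begin{proof}
Let $\alpha$ be a simple closed geodesic. Call its lifts \emph{walls}, and the components of their complement \emph{regions}. If $I\subset S^1$ is an open interval bounded by the endpoints of a wall, let $h_I$ be the generator of the stabilizer of that wall which attracts towards the initial point of $I$. Let $\tau$ be a Dehn twist about $\alpha$. For a region $U$, let $\tau_U$ be the homeomorphism of $S^1$ induced by the lift of $\tau$ which fixes $U$ away from a collar of its boundary. It permutes the axes of simple elements, and fixes the endpoints of the walls of $U$. Suppose that $U'$ is adjacent to $U$, and that $I$ is the interval which their common wall cuts off on the side of $U'$. Then $h_I$ commutes with $\tau_{U'}$, and $\tau_U=h_I^{\pm1}\tau_{U'}$. The sign depends only on the direction of the twist, and we choose it to be positive.

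Let $\beta$ be the axis of a simple element which crosses a wall, and let $U$ be a region through which it passes. Let $I_0$ and $I_1$ be the intervals behind the two walls of $U$ which $\beta$ crosses, and let $U_0$ and $U_1$ be the adjacent regions. The endpoint of $\beta$ in $I_i$ lies behind a further wall of $U_i$, and hence in a compact interval $J_i\subset I_i$ preserved by $\tau_{U_i}$. The endpoints of $\tau_U^n\beta$ thus lie in the intervals $h_{I_i}^nJ_i$. This proves that the initial points of $I_0$ and $I_1$ form an accessible pair. Similarly, the endpoints of $h_{I_1}^{-n}\tau_U^{2n}\beta$ lie in $h_{I_1}^nJ_1$ and in $h_{I_1}^{-n}\overline{I_0}$, so they converge from above to the two endpoints of $I_1$. As every simple closed geodesic is crossed by another, the first claim follows.

Presenting $\Sigma$ as a $4g$-gon with opposite sides identified, we obtain generators $\gamma_1,\dots,\gamma_{2g}$ of $G$ represented by simple loops, any two of which meet only at the base point, and cross there. Let $\alpha$ represent $\gamma_1$, and let $\ell$ be the axis of $\gamma_1$. For $i\geq2$, the axis of $\gamma_i$ crosses the walls $\ell$ and $\gamma_i\ell$ consecutively. By the previous paragraph, the four endpoints of these two walls are equivalent. The class containing the endpoints of $\ell$ is therefore preserved by all the generators. It contains a $G$-orbit, so it is dense.
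\end{proof}

\begin{proof}[Proof of Proposition \ref{generation}]
Let $M\in\Ind\cC$ satisfy $\partial M=0$ and $\Hom^*(V,M)=0$ for all $V\in\cV$. We shall prove that $M=0$. This implies that the kernel of $\partial$ on $\Ind\cC$ is the localizing subcategory generated by $\cV$. Its compact objects form the thick subcategory generated by $\cV$, and exactness then follows from Lemma \ref{ends}.

Write $H(x,y)=\Hom^*(E(x,y),M)$ for $x,y\in\tilde Z$. For arbitrary real numbers $\xi<\eta<\xi+1$, put
\[ H^+(\xi,\eta)=\colim_{x\downarrow\xi,\ y\downarrow\eta}H(x,y), \]
where $x>\xi$ and $y>\eta$. Suppose that $(\xi,\eta)$ is accessible, with approximating elements $\gamma_n$.

First, the map $H(x',y')\to H(x,y)$ vanishes whenever \eqref{box} holds. Indeed, the translation lengths tend to infinity, so $\gamma_n^{-1}x'\to\eta$ and $\gamma_ny'\to\xi+1$. For large $n$, the set $\cV$ contains a band for the conjugacy class of $\gamma_n$, and Lemma \ref{factor} applies to it.

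Next, $H^+(\xi,\eta)=0$. Given $x'>\xi$ and $y'>\eta$ close to $\xi$ and $\eta$, choose $n$ and then $x,y\in\tilde Z$ so that $\xi<x<\xi_n<x'$ and $\eta<y<\eta_n<y'$. The pair $(\xi_n,\eta_n)$ is itself accessible by Lemma \ref{twist}, so $H(x',y')\to H(x,y)$ vanishes by the previous paragraph.

The vanishing of $H^+$ is a property of an unordered pair of points of $S^1$. Passing to the colimit in the long exact sequences of \eqref{triangle}, we see that if it holds for two sides of an ideal triangle, then it holds for the third. By Lemma \ref{twist}, $H^+$ vanishes on all pairs from a dense subset of $S^1$.

Finally, consider an element of $H(x,y)$. By \eqref{stalk}, its restriction to $H(x,x')$ vanishes for $x'>x$ close to $x$. By \eqref{triangle}, it lifts to $H(x',y)$. The same argument at the other endpoint lifts it to $H(x',y')$ for some $y'>y$. The map $H(x',y')\to H(x,y)$ factors through $H^+(\xi,\eta)$ for any $\xi\in(x,x')$ and $\eta\in(y,y')$. Choosing these points in our dense subset shows that the element is zero.
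\end{proof}

\section{Curves and bands}\label{curves}

In this section we prove Proposition \ref{exact}. The objects of $\Fuk(\Sigma)$ are oriented essential simple closed curves with a marked point, which records the bounding spin structure. For curves in general position, the operation $m_d$ counts immersed polygons with convex corners whose sides lie on the curves in counterclockwise order. Each polygon is weighted by $t^{\mathrm{area}}$, by a sign for each odd corner which depends on the orientations, and by $-1$ for each marked point on its boundary \cite[Section 3]{Ab}. The properties of $\Fuk(\Sigma)$ that we use are listed in Appendix \ref{directed}.

\begin{defin}
A {\bf line} is a properly embedded oriented copy of $\bR$ in $\bH$, possibly with a discrete set of marked points, whose ends converge to two distinct points of $S^1$. A sequence of lines $(\ell_0,\dots,\ell_d)$ is {\bf admissible} if
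\begin{enumerate}
\item any two meet transversally in finitely many unmarked points, and no three have a common point, and
\item whenever $i<j$ and an end of $\ell_i$ has the same limit as an end of $\ell_j$, the former precedes the latter in the positive direction.
\end{enumerate}
\end{defin}

\begin{lem}\label{functor}
For a suitable $\lambda$, one can assign to each line $\ell$ a chord $F(\ell)\in\cA(S^1)$ with the same endpoints, and to each admissible sequence a map
\[ F^d\colon CF(\ell_{d-1},\ell_d)\otimes\dots\otimes CF(\ell_0,\ell_1)\to\hom(F(\ell_0),F(\ell_d)), \]
so that the $A_\infty$ functor equations hold and $F^1$ is a quasi-isomorphism. Reversing $\ell$ shifts $F(\ell)$. On a given free $G$-set of lines, $F$ can be chosen $G$-equivariant.
\end{lem}
\begin{proof}
We begin by removing the areas. On each line $\ell$, choose a primitive $h_\ell$ of the geodesic curvature form, and a sign $\epsilon_\ell$ which changes exactly at the marked points. On a free $G$-set we make these choices equivariantly. For a generator $p$ of $CF(\ell,\ell')$, let $\theta(p)\in(0,\pi)$ be the counterclockwise angle from the tangent line of $\ell$ to that of $\ell'$, and put $\alpha(p)=\theta(p)+h_\ell(p)-h_{\ell'}(p)$. The exterior angles of a polygon with inputs $p_1,\dots,p_d$ and output $p_0$ are $\theta(p_1),\dots,\theta(p_d)$ and $\pi-\theta(p_0)$. By the Gauss--Bonnet theorem, its hyperbolic area is
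\[ \alpha(p_1)+\dots+\alpha(p_d)-\alpha(p_0)-\pi. \]
Let $\rho$ be the ratio of symplectic to hyperbolic area. In the basis $\epsilon_\ell(p)\epsilon_{\ell'}(p)t^{-\rho\alpha(p)}p$, every polygon has weight $\pm\nu$, where $\nu=t^{-\rho\pi}$ and the sign is that for unmarked curves.

Given an admissible sequence, choose a smooth closed disc $D\subset\bH$ which contains all intersection points in its interior and meets each line in one segment, transversally to the boundary. Let $O$ be its oriented boundary. There is a monotone degree one map $O\to S^1$ which takes each point of $O\cap\ell_i$ to the limit of the adjacent end. Now count polygons in $D$ with sides on $O,\ell_0,\dots,\ell_d$. The side on $O$ runs clockwise from the input on $\ell_0$ to the output on $\ell_d$, so it projects to a path $[x,y]$. Weight the polygon by $\pm\nu[x,y]$, using the same sign rule. For fixed corners, the turning number of the boundary determines how often this side winds around $O$, so the counts are finite. They do not depend on $D$, since any two choices are related by a diffeomorphism preserving the lines and their intersection points.

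For $d=0$, the set $O\cap\ell$ consists of an even point and an odd point, with limits $x$ and $y$, and there are two bigons. They equip $P_x\oplus P_y$ with the differentials $\pm\nu[x,y]$ and $\pm\nu[y,x+1]$. The signs do not depend on $\ell$, because all the oriented configurations $(D,\ell\cap D)$ are diffeomorphic. After rescaling the odd generator, we obtain the chord $F(\ell)=E(x,y)$, for a fixed $\lambda=\pm\nu^2$. For $d\geq1$ the counts define $F^d$, with the usual signs of the Yoneda functor of $O$.

The functor equations are the $A_\infty$ relations for $(O,\ell_0,\dots,\ell_d)$ with $d\geq1$. They are proved as in \cite[Section 3]{Ab}, and we check that the contractible curve $O$ causes no trouble. Two polygons which contribute a term share a segment starting at their common corner. This segment lies on some $\ell_i$, because both polygons lie inside $D$. Their two sides along $\ell_i$ can end at the same point only if both polygons are bigons, which is the case $d=0$. Otherwise they glue to a polygon with one non-convex corner, which lies in the interior of $D$. Conversely, such a polygon can be cut along either of the two lines through that corner. Since the lines are embedded, each cut ends on a side belonging to another curve. The two resulting terms have the same total path on $O$, and have opposite signs by the computation in \cite{Ab}.

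It remains to study $F^1$ on $CF(\ell,\ell')$. Recall that Floer cohomology of properly embedded arcs in a disc, with its product, is invariant under isotopies fixing the endpoints. This is the invariance of exact Floer theory \cite{Se1}. By admissibility, the four ends alternate on $O$ exactly when the inequalities of Lemma \ref{hom} hold up to shift. If they do not alternate, the arcs can be made disjoint, and both complexes are acyclic. If they alternate, both cohomologies are free of rank one. Let $e\in O\cap\ell$, and let $e'$ be the next point of $O\cap\ell'$ in the positive direction. By Lemma \ref{hom}, the class of $F^1(p)$ is given by the count of triangles whose side on $O$ is the segment from $e$ to $e'$. Extend this segment to a proper arc $o$ in a larger disc, which meets $\ell$ only at $e$ and $\ell'$ only at $e'$. The count is then the product with $e$,
\[ HF(\ell,\ell')\to HF(o,\ell')=\Lambda e'. \]
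After an isotopy inside $D$, the lines cross once and there is exactly one triangle. Hence this map is an isomorphism.
\end{proof}

Let $L_0,L_1,\dots$ be a sequence of objects of $\Fuk(\Sigma)$ in general position. For each $j$, choose a lift $\tilde L_j$, and let $\gamma_j$ be the generator of its stabilizer given by the orientation. Choose points $z$ and $w$ for $\gamma_j$ as in Section \ref{bands}, in such a way that all these points, for all $j$, lie in different $G$-orbits. Then choose unmarked lines $a_j$ and $b_j$ with $F(a_j)=A_0$ and $F(b_j)=B_0$, so that $(a_j,b_j)$ and $(a_j,\gamma_jb_j)$ are admissible. We refer to their translates as their lifts, and choose $F$ to be equivariant on them.

We require each of $a_0,b_0,a_1,\dots$ to be transverse to the lifts of all the $L_i$ and of all its predecessors, and to avoid their countably many marked points and transverse intersection points. To achieve this, draw each line as a graph in Fermi coordinates over the geodesic with the same endpoints, with constant heights near the two ends which give the required order. Then add a small generic constant to the height, and apply Sard's theorem.

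We now define a directed $A_\infty$ category $\cO$. Its objects are the $a_j$, $b_j$ and $L_j$, with the partial order generated by
\[ a_0<b_0<a_1<b_1<\cdots,\qquad L_0<L_1<\cdots,\qquad b_j<L_j. \]
Endomorphisms are multiples of a strict unit. For $X<X'$, the module $\hom(X,X')$ is freely generated by the $G$-orbits of triples $(\ell,\ell',p)$, where $\ell$ and $\ell'$ lift $X$ and $X'$, and $p\in\ell\cap\ell'$. There is one exception: if $X$ and $X'$ have the same index $j$, we only keep the triples for which $\ell$ and $\ell'$ belong to the same translate of the set $\{\tilde L_j,\gamma_j^na_j,\gamma_j^nb_j:n\in\bZ\}$. This condition is preserved by composition. All other morphism spaces vanish.

The operations count polygons in $\bH$. Among the $L_j$ they are those of \cite{Ab}. In all other cases the sums are finite, because the first line meets the last in finitely many points. Let $\cO^{\cl}$ be the full subcategory on the $L_j$, and $\cO^{\arc}$ the one on the remaining objects. Lifts of an increasing sequence of objects form an admissible sequence, unless two of the objects are isotopic closed curves. Here and below, isotopy ignores orientations unless we say otherwise. Lemma \ref{functor} thus gives a functor
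\[ F\colon\cO^{\arc}\to\cA(Z)_G, \]
which is a quasi-isomorphism on morphisms from any index to a strictly larger one.

\begin{lem}\label{resolution}
For each $j$, there are a closed morphism $a_j\to b_j$, with cone $C_j$ up to shift, and a closed morphism $f_j\colon C_j\to L_j$, with the following properties.
\begin{enumerate}
\item $F(C_j)$ is a band for $\gamma_j$.
\item $\hom(X,C_j)\to\hom(X,L_j)$ is a quasi-isomorphism for every $X\in\cO^{\arc}$.
\item $\hom(L_j,L_h)\to\hom(C_j,L_h)$ is a quasi-isomorphism if $h>j$ and $L_h$ is not isotopic to $L_j$.
\end{enumerate}
\end{lem}
\begin{proof}
We drop the index $j$ and ignore shifts, so that $F(\tilde L)=E(\xi,\eta)$. By Lemmas \ref{hom} and \ref{functor}, $\Hom^*(a,b)$ is free on two generators, which correspond to $A_0\to B_0$ and $A_0\to B_1$, while $\Hom^*(a,L)$ and $\Hom^*(b,L)$ are free of rank one. Composition with a generator $p$ of $\Hom^*(b,L)$ takes each of the two generators to a generator. Hence there is an exact sequence
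\[ 0\to\Lambda\overset{\delta}{\longrightarrow}\Hom^*(a,b)\overset{p}{\longrightarrow}\Hom^*(a,L)\to0 \]
in which $\delta$ has two unit coefficients. Represent $\delta$ by a cocycle in $CF(a,b)\oplus CF(a,\gamma b)$, and let $C$ be its cone. Then $p$, together with a null-homotopy of $p\delta$, defines $f$. This proves (1), and also (2) for $X=a$ and $X=b$. If $X$ has larger index, both sides of (2) vanish.

In the remaining cases, the map in question is a direct sum over the $\langle\gamma\rangle$-orbits of lifts $\ell$ of $X$ or of $L_h$. No endpoint of $\ell$ is fixed by $\gamma$, so $\ell$ meets only finitely many of the lines $\gamma^na$ and $\gamma^nb$. For $m\gg0$, the summand of $\ell$ is therefore the map induced by the lift of $f$ to
\[ \Cone\Big(\bigoplus_{-m\leq n<m}\gamma^na\to\bigoplus_{-m\leq n\leq m}\gamma^nb\Big)\longrightarrow\tilde L. \]
The functor $F$ takes this lift to a morphism $V_m\to E(\xi,\eta)$. Its restriction to $B_0$ is a generator, so it is a unit multiple of the standard morphism. We conclude by Lemmas \ref{zigzag} and \ref{functor}.
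\end{proof}

\begin{proof}[Proof of Proposition \ref{exact}]
Call a countable set $\cS$ of curves \emph{large} if it meets every oriented isotopy class, and if with each $L$ it contains a curve $\beta$ which meets $L$ minimally and non-trivially, as well as $\tau_\beta^{-1}L$. Every countable set lies in a large one. Given a large $\cS$, choose the sequence $(L_j)$ to consist of infinitely many Hamiltonian perturbations of each member of $\cS$.

Restricting Yoneda modules to $\cO^{\arc}$, and then inducing along $F$, defines a functor $\Phi$ on $\cO^{\cl}$. By Lemma \ref{resolution}(2), the restricted module of $L_j$ is equivalent to $C_j$. So $\Phi(L_j)\simeq F(C_j)$ is a band, and $\Phi$ takes values in $\ker\partial\subset\cC$. For $i<j$, we have
\[ \hom(\Phi L_i,\Phi L_j)\simeq\hom_{\cO}(C_i,C_j)\simeq\hom_{\cO}(C_i,L_j), \]
and under these equivalences $\Phi$ acts by composition with $f_i$. By Lemma \ref{resolution}(3), $\Phi$ is a quasi-isomorphism on $\hom(L_i,L_j)$ when $i<j$ and the two curves are not isotopic.

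Suppose that a closed morphism $s\colon L_i\to L_j$ of $\cO^{\cl}$ becomes invertible in $\Fuk(\Sigma)$. By what we have just shown, $\Hom^*(\Cone\Phi(s),\Phi L_h)=0$ whenever $h>j$ and $L_h$ is isotopic to neither $L_i$ nor $L_j$. These objects $\Phi L_h$ split-generate $\ker\partial$ by Proposition \ref{generation}, so $\Phi(s)$ is invertible. By Lemma \ref{localize}, $\Phi$ descends to the thick subcategory $\langle\cS\rangle\subset\Perf\Fuk(\Sigma)$.

The resulting functor is fully faithful on pairs of non-isotopic curves of $\cS$, since we may represent the second curve by a later term of the sequence. If $L$ and $L'$ are isotopic, then by (F3) the curve $L'$ lies in the subcategory generated by two curves $\beta$ and $\tau_\beta^{-1}L'$ of $\cS$. Both have non-zero geometric intersection number with $L$, so the functor is also fully faithful on $(L,L')$. By Proposition \ref{generation}, it is an equivalence $\langle\cS\rangle\simeq\ker\partial$.

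If $\cS\subset\cS'$ are large, the equivalence for $\cS'$ takes $\cS$ to a set of bands which split-generates. Hence $\langle\cS\rangle=\langle\cS'\rangle$, and so $\langle\cS\rangle=\Perf\Fuk(\Sigma)$. Exactness was proved in Proposition \ref{generation}.
\end{proof}

\section{The assembly map}\label{assembly}

We now show that $K$-theory commutes with the passage to orbits. Tensor products are taken over $R$.

\begin{prop}\label{orbits}
Let $\cD$ be a small $R$-linear category, and let $\cB$ be $\cA(Z)\otimes\cD$ or $\cP(Z)\otimes\cD$. Then the assembly map $K(\cB)_{hG}\to K(\cB_G)$ is an equivalence.
\end{prop}

Suppose that a category is an orthogonal sum of subcategories which a group permutes freely. Then the assembly map is an equivalence, because both sides are the sum, over the orbits, of the $K$-theories of the summands. This settles the case of $\cP(Z)$. For $\cA(Z)$ we use the Farrell--Jones conjecture for hyperbolic groups. It was proved by Bartels, L\"uck and Reich \cite{BLR}, and extended to the coefficients that we need by Bunke, Kasprowski and Winges.

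\begin{thm}[\cite{BKW}]\label{FJ}
If a hyperbolic group $G$ acts on a small stable $\infty$-category $\cB$, then
\[ \colim_{G/\Gamma}K(\cB_{h\Gamma})\to K(\cB_{hG}) \]
is an equivalence, where the colimit is taken over the category of transitive $G$-sets with virtually cyclic stabilizers.
\end{thm}

For general coefficients, the infinite cyclic subgroups contribute additional terms. In our case they do not.

\begin{lem}\label{cyclic}
If $\Gamma\subset G$ is infinite cyclic and $\cB=\cA(Z)\otimes\cD$, then $K(\cB)_{h\Gamma}\to K(\cB_\Gamma)$ is an equivalence.
\end{lem}
\begin{proof}
Let $\gamma$ generate $\Gamma$, with axis $(\xi,\eta)$. Both sides commute with filtered colimits. We may therefore replace $Z$ by a finite union $Y$ of $\Gamma$-orbits which meets both sides of the axis. Enumerate the points of $\tilde Y$ in $(\eta-1,\xi)$ and in $(\xi,\eta)$ as increasing sequences $(x_i)_{i\in\bZ}$ and $(y_j)_{j\in\bZ}$. There are $p,q\geq1$ with $\gamma x_i=x_{i+p}$ and $\gamma y_j=y_{j-q}$. Consider the staircase in $\bZ^2$ formed by the translates under $\bZ\cdot(p,-q)$ of
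\[ \{(i,0):0\leq i\leq p\}\cup\{(p,j):-q\leq j\leq0\}. \]
The corresponding chords $E(x_i,y_j)$ form a connected $\Gamma$-invariant graph on $Y$, so they generate $\cA(Y)$.

By Lemma \ref{hom}, a non-zero morphism from $(i,j)$ to $(i',j')$ requires either $i\leq i'$ and $j\leq j'$, or else $i'<i$ and $j'<j$. The second case does not occur on the staircase. Non-zero morphisms between distinct members thus strictly increase $qi+pj$. This function is $\Gamma$-invariant, and takes finitely many values on the staircase. Its level sets give a finite semi-orthogonal decomposition of $\Perf\cA(Y)$, and also of the orbit category. Each piece is an orthogonal sum of copies of $\Perf(R)$ which $\Gamma$ permutes freely. These decompositions persist after tensoring with $\cD$, and the claim follows by additivity.
\end{proof}

\begin{proof}[Proof of Proposition \ref{orbits}]
A virtually cyclic subgroup of $G$ is trivial or infinite cyclic. By Lemma \ref{cyclic}, we may replace $K(\cB_{h\Gamma})$ by $K(\cB)_{h\Gamma}$ in Theorem \ref{FJ}. The functor $G/\Gamma\mapsto K(\cB)_{h\Gamma}$ is the left Kan extension of its restriction to the free orbit, so its colimit is $K(\cB)_{hG}$.
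\end{proof}

\section{Computing the spectrum}\label{computing}

For a non-empty set $Y\subset S^1$, consider the $K(R)$-module
\[ T(Y)=\cofib\big(\partial\colon K(\cA(Y))\to K(\cP(Y))\big). \]
Propositions \ref{exact} and \ref{orbits} give
\begin{equation}\label{thom}
K(\Fuk(\Sigma))\simeq T(Z)_{hG}[-1].
\end{equation}

\begin{lem}\label{rankone}
The objects $e_x$, for $x\in Y$, have the same class in $\pi_0T(Y)$, and $T(Y)$ is a free $K(R)$-module on this class.
\end{lem}
\begin{proof}
We may assume that $Y$ is finite, with lifts $y_0<\dots<y_n<y_0+1$. The chords $E(y_0,y_i)$ form a full exceptional collection. Hence $K(\cA(Y))$ is free on their classes, which $\partial$ sends to $e_{y_0}-e_{y_i}$.
\end{proof}

Thus $T(Z)$ defines a local system of free modules of rank one on $BG=\Sigma$. The component $\Theta$ of $\Omega^\infty T(Z)$ containing the points $e_x$ is preserved by $G$, and has fundamental group $K_1(R)$. A section of the associated bundle with fibre $\Theta$ trivializes the local system. The obstruction to finding one is a class
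\[ \kappa\in H^2(\Sigma,K_1(R))=K_1(R). \]

\begin{lem}\label{euler}
There is a unit $c\in\Lambda^\times$ such that $\kappa=\pm\chi\{cu\}$.
\end{lem}
\begin{proof}
We use the $\bZ$-grading from the proof of Lemma \ref{hom}. It defines a $\bZ$-graded dg category $\cA^{\gr}(Y)$ over $\Lambda$, whose objects are the pairs $x<y<x+1$ in $\tilde Y$. Setting non-constant paths to zero maps it to a category $\cP^{\gr}(Y)\simeq\bigoplus_Y\Perf(\Lambda)$, generated by objects $e_x$ for $x\in\tilde Y$, with $e_{x+1}\cong e_x[2]$. The proof of Lemma \ref{rankone} shows that the corresponding cofibre $T^{\gr}(Y)$ is free of rank one over $K(\Lambda)$. Forgetting the grading gives a map $T^{\gr}(Y)\to T(Y)$. It is natural under increasing homeomorphisms of $\bR$ which commute with translation by $1$.

Choose a path from $e_0$ to $e_{1/2}$ in $\Omega^\infty T^{\gr}(\{0,1/2\})$. For $x<y<x+1$ in $\tilde Z$, transport it by a homeomorphism taking $(0,1/2)$ to $(x,y)$. The result is a path $p^{\gr}(x,y)$ in $\Omega^\infty T^{\gr}(Z)$ which is independent of the homeomorphism. Its image $p(x,y)$ in $\Theta$ depends only on the images of $x$ and $y$ in $S^1$. Let $p(x,x)$ be the constant path. This system of paths is $G$-invariant. Therefore $\kappa$ is represented by the restriction to one $G$-orbit of the homogeneous cocycle
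\[ \phi(x,y,z)=p(x,y)\,p(y,z)\,p(x,z)^{-1}\in K_1(R). \]

Any two positively ordered triples are related by a homeomorphism, so $\phi$ takes the same value on all of them. For $x<y<z<x+1$ the loop lifts to $T^{\gr}(Z)$, so this value comes from $K_1(\Lambda)$. After changing our original path by an element of $K_1(\Lambda)$, we may assume that it is zero. Likewise, $\sigma=\phi(x,y,x)$ is independent of the pair $x\neq y$. If $(x,y,z)$ is negatively ordered, then $p(x,y)$ is homotopic to $p(x,z)p(z,y)$, and so $\phi(x,y,z)=\sigma$.

We have shown that $\phi=\varepsilon\cdot\sigma$, where $\varepsilon(x,y,z)\in\{0,1\}$ is the number of full turns by which the concatenation of the shortest positive paths $x\to y\to z$ exceeds the shortest positive path $x\to z$. This is the standard cocycle for the Euler class of an action on the circle \cite{Gh}. The circle bundle associated with the action on the ideal boundary is $S\Sigma$. Hence $\kappa=\pm\chi\sigma$.

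Finally, $\sigma$ is the image of the path $p^{\gr}(x,y)\,p^{\gr}(y,x+1)$ from $e_x$ to $e_{x+1}\cong e_x[2]$. Since $K(\Lambda)=T^{\gr}(\{x\})\to T^{\gr}(Z)$ is an equivalence, this path is homotopic to a path from $\Lambda$ to $\Lambda[2]$ in $\Omega^\infty K(\Lambda)$. Forgetting the grading closes it up by the periodicity isomorphism. By Definition \ref{u}, $\sigma$ differs from $\pm\{u\}$ by an element of $K_1(\Lambda)=\Lambda^\times$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Give $\Sigma$ a cell structure with one vertex and one face, and trivialize the local system on the $1$-skeleton. It is then pulled back from the quotient $S^2$, where it has clutching class $\pm\kappa$. So $T(Z)_{hG}$ is obtained from $K(R)\oplus K(R)[1]^{\oplus2g}$ by attaching a free cell along an element of $K_1(R)\oplus K_0(R)^{2g}$. The second component is the cellular boundary of the face, which is zero. Mapping to the sphere shows that the first is $\pm\kappa$. By \eqref{thom} and Lemma \ref{euler}, there is an equivalence of $K(R)$-modules
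\begin{equation}\label{module}
K(\Fuk(\Sigma))\simeq K(R)^{\oplus2g}\oplus\cofib\big(\chi\{cu\}\colon K(R)\to K(R)[-1]\big).
\end{equation}
The automorphism $u\mapsto cu$ of $R$ takes $\{u\}$ to $\{cu\}$, which proves \eqref{first}.

By Lemma \ref{split}, $K(R)$ is the sum of $\Nil$ and the free $K(\Lambda)$-module on $1$ and $\{u\}$. Multiplication by $\chi\{u\}$ preserves the first summand, because $\Nil\to K(R)$ is a map of $K(R)$-modules. Graded commutativity gives $2\{u\}^2=0$, and $\chi$ is even. So on the second summand the multiplication sends $1$ to $\chi\{u\}$ and $\{u\}$ to $0$. The right hand side of \eqref{first} is therefore the sum of $N$ and
\begin{equation}\label{cells}
K(\Lambda)[-1]\oplus K(\Lambda)^{\oplus2g}\oplus K(\Lambda)/\chi\oplus K(\Lambda)[1]^{\oplus2g}\oplus K(\Lambda)[2].
\end{equation}
This gives the formula for $K_n$.

The $3$-manifold $S\Sigma$ is parallelizable, so its top cell splits off stably, as does its bottom cell. The remaining cells have dimensions $1$ and $2$. They form a wedge of spheres and Moore spectra, determined by $H_1=\bZ^{2g}\oplus\bZ/\chi$ and $H_2=\bZ^{2g}$. Thus \eqref{cells} is equivalent to $(K(\Lambda)\wedge S\Sigma_+)[-1]$, which proves \eqref{second}.

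Finally, write $\Nil_n=\pi_n\Nil$. The group $N_n$ is the sum of $\Nil_n^{2g}$ and an extension of
\[ \ker(\chi\{u\}\colon\Nil_{n-1}\to\Nil_n)\quad\text{by}\quad\operatorname{coker}(\chi\{u\}\colon\Nil_n\to\Nil_{n+1}). \]
Statements (1)--(3) now follow from Lemma \ref{nil}. In case (2) the extension splits, since all the groups are rational vector spaces.
\end{proof}

\begin{proof}[Proof of Theorem \ref{motive}]
Let $\cU$ be the universal localizing invariant of $R$-linear categories which commutes with filtered colimits. It is symmetric monoidal. Its target is generated under colimits and shifts by the objects $\cU(\cD)$, its unit $\mathbf 1$ is compact, and $\operatorname{map}(\mathbf 1,\cU(\cD))=K(\cD)$. Efimov \cite{Ef3} proves that the target is rigid. In particular, the pairing $\operatorname{map}(\mathbf 1,X\otimes X')$ identifies it with its dual. An object $X$ therefore vanishes if $\operatorname{map}(\mathbf 1,X\otimes\cU(\cD))=0$ for all $\cD$.

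By Proposition \ref{orbits}, the maps $\cU(\cA(Z))_{hG}\to\cU(\cC)$ and $\cU(\cP(Z))_{hG}\to\cU(\cP)$ are then equivalences. Their sources lie in the localizing subcategory generated by $\mathbf 1$, by the proof of Lemma \ref{rankone}. Proposition \ref{exact} shows that $\cU(\Fuk(\Sigma))$ lies there too. The functor $\operatorname{map}(\mathbf 1,-)$ identifies this subcategory with $K(R)$-modules. So \eqref{module} holds with $\cU$ in place of $K$, and the theorem follows by universality.
\end{proof}

\appendix

\section{Directed categories}\label{directed}

In \cite{Ab}, morphisms are only defined between transverse curves. To define a $K$-theory spectrum, we take $\Fuk(\Sigma)$ to be the usual cohomologically unital $A_\infty$ category with the same objects, constructed with perturbation data as in \cite{Se1}. This version is described over the integral Novikov ring in \cite[Section 2]{RF}. We use three standard properties.
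\begin{itemize}
\item[(F1)] Hamiltonian isotopic curves are isomorphic.
\item[(F2)] If $L_0,L_1,\dots$ are pairwise transverse and have no triple points, then the directed category defined by counting polygons maps to $\Fuk(\Sigma)$ by a functor which is the identity on objects and a quasi-isomorphism on $\hom(L_i,L_j)$ for $i<j$.
\item[(F3)] If $L$ and $\beta$ meet minimally, then $L$ lies in the triangulated subcategory generated by $\beta$ and the image $\tau_\beta^{-1}L$ of $L$ under the inverse symplectic Dehn twist.
\end{itemize}
For (F2), automatic regularity in dimension two allows trivial perturbation data on increasing subsequences, and different perturbation data give quasi-isomorphic categories; see \cite[Sections 10 and 13]{Se1} and \cite{Se2}. Property (F3) follows from the Dehn twist triangle \cite[Proposition 5.1]{Ab}.

The next lemma recovers the Fukaya category from the directed one. The method is due to Abouzaid and Seidel; see \cite{GPS}. Its hypotheses hold in Section \ref{curves} by (F1) and (F2).

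\begin{lem}\label{localize}
Let $\cO$ be a directed category with objects $L_0<L_1<\cdots$, and let $J\colon\cO\to\cB$ be a functor which is a quasi-isomorphism on $\hom(L_i,L_j)$ for $i<j$. Assume that each $JL_i$ is isomorphic to $JL_j$ for infinitely many $j$. Let $\cT\subset\Perf\cO$ be the thick subcategory generated by the cones of the closed morphisms $L_i\to L_j$ which $J$ inverts. Then $\Perf\cO/\cT\to\Perf\cB$ is fully faithful.
\end{lem}
\begin{proof}
Given $i$, choose indices $i=i_0<i_1<\cdots$ and closed morphisms $L_{i_n}\to L_{i_{n+1}}$ which $J$ inverts. Let $\hat L_i$ be their colimit among $\cO$-modules. For every $h$, the functor $J$ induces
\[ \hom(L_h,\hat L_i)=\colim_n\hom(L_h,L_{i_n})\simeq\hom(JL_h,JL_i). \]
In particular, $\hat L_i$ is right orthogonal to $\cT$. The cone of $L_i\to\hat L_i$ is a colimit of objects of $\cT$. Hence $\hat L_i$ is the localization of $L_i$, and the left hand side computes morphisms in the quotient.
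\end{proof}

\section{The $K$-theory of the periodic ground ring}\label{ground}

\begin{defin}\label{u}
Choose a path from $\bZ$ to $\bZ[2]$ in $\Omega^\infty K(\bZ)$. For $c\in\Lambda^\times$, the class $\{cu\}\in K_1(R)$ is obtained by closing up the image of this path with the isomorphism $cu\colon R[2]\to R$.
\end{defin}

We have $\{cu\}=\{c\}+\{u\}$. Another choice of path can only add $\{-1\}$, which does not affect $\chi\{cu\}$.

\begin{lem}\label{split}
The classes $1$ and $\{u\}$ form a basis of $KH(R)$ over $K(\Lambda)$, and $\Nil\simeq K(\Lambda[u],(u))$. In particular,
\[ K(R)\simeq K(\Lambda)\oplus K(\Lambda)[1]\oplus\Nil. \]
\end{lem}
\begin{proof}
We use the localization argument of \cite{BL}. Let $A$ be a polynomial ring over $\Lambda$ in finitely many variables. Since $A$ is regular, the perfect $A[u]$-modules which vanish on inverting $u$ are exactly the modules whose total homology is finitely generated over $A$. They carry a bounded $t$-structure whose heart consists of the finitely generated $A$-modules. A bounded $t$-structure with noetherian heart induces an equivalence between the $K$-theory of the heart and that of the category \cite{Bar,AGH}. We obtain a fibre sequence
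\[ K(A)\to K(A[u])\to K(A[u^{\pm1}]), \]
in which the boundary of $\{u\}$ is $\pm[\Cone(u)]=\pm1$.

Letting $A$ run over the algebraic simplices gives the same sequence for $KH$. We have $KH(\Lambda)=K(\Lambda)$ by regularity, and $KH(\Lambda[u])=KH(\Lambda)$ by the homotopy $u\mapsto xu$. This proves the first claim. Comparing the two sequences identifies $\Nil$ with the fibre of $K(\Lambda[u])\to KH(\Lambda[u])=K(\Lambda)$.
\end{proof}

\begin{lem}\label{nil}
The groups $\Nil_n$ have the following properties.
\begin{enumerate}
\item $\Nil_n=0$ for $n\leq2$, and $\Nil_3\cong\Lambda$.
\item If $k$ is a field of characteristic zero, then $\Nil_n\cong\bigoplus_{j\geq1}\Omega^{n-2j-1}$. On the $j$-th summand, $\{u\}$ acts by a non-zero rational multiple of the de Rham differential.
\item If $k$ is a perfect field of positive characteristic, then $\Nil_{2r}=0$ and $\Nil_{2r+1}\cong\bW_r(\Lambda)$ for $r\geq0$.
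\end{enumerate}
\end{lem}
\begin{proof}
The non-positive $K$-groups of a connective ring depend only on $\pi_0$ \cite{BGT}. The fibre of $\Lambda[u]\to\Lambda$ starts in degree $2$, with the bimodule $\Lambda$. By \cite[Section 1]{Wa}, the relative $K$-theory starts in degree $3$, with $HH_0(\Lambda,\Lambda)=\Lambda$. This proves (1). In case (3) the field $\Lambda$ is perfect, and the statement is the computation of $K(\Lambda[u],(u))$ by Bay\i nd\i r and Moulinos \cite[Theorems 1.2 and 1.3]{BM}.

For (2), Goodwillie's theorem \cite{Go} identifies $K(\Lambda[u],(u))$ with relative negative cyclic homology over $\bQ$, by a map which lifts the Dennis trace. The Hochschild homology of $\Lambda[u]$ is the algebra of forms $\Omega^*[u,du]$, where $du$ has degree $3$, and Connes' operator is $d$. Give $u$ and $du$ weight one. In each weight $j\geq1$ the operator $d$ is acyclic, so negative cyclic homology embeds in Hochschild homology as the exact forms. These can be written uniquely as $d(u^j\alpha)$ with $\alpha\in\Omega^*$. This gives the formula for $\Nil_n$, and shows that the trace embeds $\Nil_*$ in $HH_*(R)=\Omega^*[u^{\pm1},du]$.

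The class $\{u\}$ comes from $\bQ[u^{\pm1}]$, so its trace is a rational multiple of $du/u$. Its boundary is $\pm[\Cone(u)]$, whose trace in $HH_0$ of the category of $u$-torsion modules is non-zero, as one sees by restricting scalars to $\bQ$. The multiple is therefore non-zero. The trace is multiplicative, and
\[ d(u^j\alpha)\cdot\frac{du}{u}=\pm\frac1j\,d(u^jd\alpha). \]
This determines the action of $\{u\}$.
\end{proof}

\end{document}
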